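\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The normalized $p$-parabolic equation]
{Lipschitz regularity in time for the normalized $p$-parabolic equation, and second derivatives in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscosity solutions of the normalized $p$-parabolic equation $u_t=\Delta_p^Nu$ in $\R^n$. We prove an interior $L^\infty$ bound for $u_t$, for all $1<p<\infty$ and all $n$. In dimension three we deduce that, for all $p$, every time slice of the solution belongs to $W^{2,q}_{\rm loc}$ for some $q>2$. This answers a question of H\o eg and Lindqvist in dimension three, and its part on the time derivative in every dimension. Square integrability of these derivatives was known for $p<3+\frac{2}{n-2}$, by a result of Dong, Peng, Zhang, and Zhou. For $n\ge4$ we reduce the question on second derivatives to an estimate for $p$-harmonic functions, but do not settle it.
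\end{abstract}

\maketitle

\section{Introduction and results}

Let $n\geq2$, $1<p<\infty$, and $Q_r=B_r\times(-r^2,0]\subset\R^n\times\R$. We consider the equation
\begin{equation}\label{eq}
u_t=\Delta_p^Nu:=\Delta u+(p-2)\frac{D^2u(\nabla u,\nabla u)}{|\nabla u|^2},
\end{equation}
which governs tug-of-war games with noise and a finite horizon \cite{MPR}. Its stationary solutions are the $p$-harmonic functions \cite{JLM}.

Solutions are understood in the viscosity sense. A continuous function $u$ is a {\it subsolution} if every smooth $\varphi$ touching $u$ from above satisfies, at the contact point,
$$
\varphi_t\le\Delta\varphi+(p-2)D^2\varphi(e,e).
$$
Here $e=\nabla\varphi/|\nabla\varphi|$ if $\nabla\varphi\neq0$, and otherwise $e$ is some vector with $|e|\le1$. We call $u$ a {\it solution} if both $u$ and $-u$ are subsolutions. A constant is {\it universal} if it depends only on $n$ and $p$.

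Solutions are Lipschitz in space, by Does \cite{Do} and Banerjee and Garofalo \cite{BG}. Jin and Silvestre \cite{JS} proved that they are $C^{1,\alpha}$ in space and $C^{(1+\alpha)/2}$ in time, for some small $\alpha>0$. Lipschitz continuity in time was known under assumptions on the lateral boundary, and the interior statement is recorded as an open problem in \cite[Section 1.2]{DPZZ}. Our main estimate solves it.

\begin{theorem}\label{Thm1}
Let $n\ge2$ and $1<p<\infty$. Every bounded solution $u$ of \eqref{eq} in $Q_1$ is locally Lipschitz in $t$, and
\begin{equation}\label{main}
\|u_t\|_{L^\infty(Q_{1/2})}\le C\|u\|_{L^\infty(Q_1)}
\end{equation}
for a universal constant $C$.
\end{theorem}

There is no such bound for $D^2u$, since for $p>2$ even stationary solutions need not be $C^{1,1}$. Rescaling \eqref{main} also shows that a solution in $\R^n\times(-\infty,0]$ with $\sup_{Q_R}|u|=o(R^2)$ does not depend on $t$. The solution $|x|^2+2(n+p-2)t$ shows that this growth condition is optimal.

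Our main application concerns second derivatives. H\o eg and Lindqvist \cite{HL} proved that $u_t\in L^2_{\rm loc}$ for $1<p<14/5$ and that $D^2u\in L^2_{\rm loc}$ for $6/5<p<14/5$. They asked whether both statements hold for every $p$. The widest range we know of is due to Dong, Peng, Zhang, and Zhou \cite{DPZZ}. They obtained $u_t,D^2u\in L^q_{\rm loc}$ for some $q>2$ when
\begin{equation}\label{cordes}
1<p<3+\frac{2}{n-2}.
\end{equation}
This settles the planar case, and gives $p<5$ in $\R^3$. See also \cite{AS} for $p$ close to $2$, and \cite{FPS} for a wider family of equations.

Theorem \ref{Thm1} answers the first half of the question in every dimension. The next result answers the second half in $\R^3$.

\begin{theorem}\label{Thm2}
Let $n=3$ and $1<p<\infty$. There exist $q>2$ and $C$, depending only on $p$, such that every bounded solution $u$ of \eqref{eq} in $Q_1$ satisfies
\begin{equation}\label{hess}
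\sup_{-1/4<t\le0}\|u(\cdot,t)\|_{W^{2,q}(B_{1/2})}\le C\|u\|_{L^\infty(Q_1)}.
\end{equation}
\end{theorem}

For $n\ge4$ we do not prove \eqref{hess} for all $p$. That would include the $W^{2,2}$ regularity of all $p$-harmonic functions, for which \eqref{cordes} is the classical range of Manfredi and Weitsman \cite{MW}; see Kim \cite{K} for a recent improvement. In dimension three, a weighted Hessian estimate for $p$-harmonic functions with arbitrary $p$ has appeared recently. See \cite[Theorem 5.1]{X} and the manuscript of Jin quoted in \cite{K}.

Theorem \ref{Thm2} follows from a more general statement, which transfers stationary estimates of this kind to \eqref{eq}. Recall from \cite{DiB,Le} (see also \cite[Section 4]{Sa}) that there is $\alpha_0\in(0,1)$ such that $p$-harmonic functions $h$ satisfy, for every $s>0$,
\begin{equation}\label{c1a}
\sup_{B_r}|\nabla h|+r^{\alpha_0}[\nabla h]_{C^{\alpha_0}(B_r)}
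\le C(n,p,s)\Big(r^{-n}\int_{B_{2r}}|\nabla h|^s\,dx\Big)^{1/s}.
\end{equation}

\begin{theorem}\label{Thm3}
Let $n\ge2$ and $1<p<\infty$. Assume that there are $\sigma\in(0,1)$ and $C_\sigma$ such that every $p$-harmonic function $h$ in $B_1$ with $|\nabla h|\le1$ satisfies
\begin{equation}\label{H}
\big\|\,|\nabla h|^\sigma\big\|_{W^{1,2}(B_{1/2})}\le C_\sigma .
\end{equation}
Then every bounded solution of \eqref{eq} in $Q_1$ satisfies \eqref{hess} for each
\begin{equation}\label{q}
2\le q<\frac{2(1-\sigma\alpha_0)}{1-\alpha_0},
\end{equation}
with $C$ depending only on $n$, $p$, $q$, $\sigma$, and $C_\sigma$.
\end{theorem}

By \cite[Theorem 1.1]{Sa}, \eqref{H} holds for $\sigma>\frac{(p-1)(n-2)}{2(n-1)}$. Thus Theorem \ref{Thm3} applies throughout \eqref{cordes}, where it turns the space-time estimate of \cite{DPZZ} into an estimate on every time slice.

The proof of \eqref{H} in $\R^3$ follows the method with which Cabr\'e \cite{C} bounded semi-stable solutions of $-\Delta u=f(u)$ up to dimension four. That method has two steps. First, the linearized operator is applied to $|\nabla u|$. By a formula of Sternberg and Zumbrun \cite{SZ}, this produces the curvature of the level sets with a favorable sign. Second, one integrates over each level set and uses a geometric inequality whose constant does not depend on the surface.

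A similar formula holds in the setting of Theorem \ref{Thm1}. Put $\nu=\nabla u/|\nabla u|$. The linearized operator is
$$
L\varphi=\varphi_t-\Delta\varphi-(p-2)D^2\varphi(\nu,\nu)-b\cdot\nabla\varphi,
\qquad b=2(p-2)\frac{\nabla_T|\nabla u|}{|\nabla u|},
$$
where $\nabla_T$ is the gradient along the level sets of $u(\cdot,t)$. We have $Lu_t=0$, and the obstacle to localizing this equation is the singular drift $b$. If $A$ is the second fundamental form of the level sets, the Sternberg--Zumbrun formula becomes
\begin{equation}\label{sz}
L|\nabla u|=-\frac{1}{|\nabla u|}\Big(|A|^2|\nabla u|^2+(p-1)\big|\nabla_T|\nabla u|\big|^2\Big).
\end{equation}
The right hand side controls $|\nabla u|\,|b|^2$, but it misses the derivative $u_{\nu\nu}$. We recover this derivative by multiplying $|\nabla u|$ by a logarithm, and use the product in a Bernstein argument. Bernstein's technique was applied to $u_t$ by Lee, Lian, Yun, and Zhang \cite{LLYZ}, for degenerate equations such as $u_t=\Delta_pu$ with $p>2$.

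For the equation regularized at scale $\ep$, this argument loses a factor $\log(1/\ep)$. The loss is harmless where the gradient is smaller than a power of $\ep$. Where the gradient is larger, $u_t$ is close to a difference quotient, and this allows a comparison with the regularization at scale $2\ep$. The errors are summable over dyadic values of $\ep$.

The second step of Cabr\'e's method gives \eqref{H} in $\R^3$, with the Gauss--Bonnet and Fenchel theorems as the geometric input. It requires that the level sets have no closed components, which is false for solutions of \eqref{eq}. The bound \eqref{main} lets us work instead with $p$-harmonic approximations of each time slice.

Section 2 contains the proof of Theorem \ref{Thm1}. Theorems \ref{Thm3} and \ref{Thm2} are proved in Section 3.

\section{Proof of the main estimate}

Constants in this section are universal. For $\ep>0$ and $z\in\R^n$, let
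$$
a^\ep(z)=I+(p-2)\frac{z\otimes z}{|z|^2+\ep^2}.
$$
Its eigenvalues lie between $\lambda=\min\{1,p-1\}$ and $\max\{1,p-1\}$, and
\begin{equation}\label{da}
|Da^\ep(z)|\le\frac{C}{\sqrt{|z|^2+\ep^2}},\qquad
|a^\ep(z)-a^\ep(z')|\le\frac{C|z-z'|}{\sqrt{|z|^2+\ep^2}}.
\end{equation}
We work with the regularized equation
\begin{equation}\label{reg}
u_t=a^\ep_{ij}(\nabla u)u_{ij},
\end{equation}
for which we use the following facts. H\"older norms in cylinders refer to the parabolic distance.

\begin{theorem}[\textbf{Jin--Silvestre \cite{JS}}]\label{ThmJS}
There are universal $\alpha,\beta\in(0,1)$ and $C$ with the following properties.

{\rm (i)} For every $\ep>0$, every smooth solution $v$ of \eqref{reg} in $Q_1$ satisfies
$$
\|\nabla v\|_{C^\alpha(Q_{1/2})}\le C\big(\|v\|_{L^\infty(Q_1)}+\ep\big).
$$

{\rm (ii)} Let $u$ solve \eqref{eq} in $Q_2$, with $|u|\le1$. For $0<\ep\le1$ there is a unique solution $u^\ep\in C^\infty(Q_1)\cap C(\overline Q_1)$ of \eqref{reg} equal to $u$ on the parabolic boundary of $Q_1$. It satisfies $|u^\ep|\le1$ and
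\begin{equation}\label{holder}
|u^\ep(x,t)-u^\ep(y,t)|\le C|x-y|^\beta\quad\text{in }\overline Q_1,
\end{equation}
and $u^\ep\to u$ uniformly as $\ep\downarrow0$.
\end{theorem}

Here \eqref{holder} is the Krylov--Safonov estimate up to the boundary. It applies because $u$ has a universal H\"older bound in $\overline Q_1$.

The next proposition reduces the bound on $u_t$ to the set where the gradient is not small. A supremum over the empty set is zero.

\begin{proposition}\label{bern}
Let $0<\ep\le\delta\le1$ and $0<d<R$. Let $u$ be a smooth solution of \eqref{reg} in $\overline Q_R$, and put $W=\sqrt{|\nabla u|^2+\ep^2}$ and $\theta=\delta\log(\delta/\ep)$. Then
$$
\sup_{Q_{R-d}}|u_t|\le\sup_{\overline Q_R\cap\{W\ge\delta\}}|u_t|+\frac{C}{d}\big(\theta+\sqrt\theta\,\big).
$$
\end{proposition}

\begin{proof}
Write $a=a^\ep(\nabla u)$, $v=u_t$, and
$$
L\varphi=\varphi_t-a_{ij}\varphi_{ij}-b\cdot\nabla\varphi,\qquad
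b_k=(\partial_{z_k}a^\ep_{ij})(\nabla u)\,u_{ij}.
$$
Differentiating \eqref{reg} gives $Lv=0$ and $Lu_k=0$ for $k=1,\dots,n$. By \eqref{da} and \eqref{reg},
\begin{equation}\label{drift}
|b|\le C\frac{|D^2u|}{W},\qquad |v|\le C|D^2u|.
\end{equation}

Regard $W$ also as a function of $z=\nabla u$, and let $\Psi=W\log(W/\ep)\ge0$. Then
$$
D_z^2\Psi=\frac{1+\log(W/\ep)}{W}\Big(I-\frac{z\otimes z}{W^2}\Big)+\frac{z\otimes z}{W^3}\ge\frac{I}{W}.
$$
The first term is the regularized version of the one in \eqref{sz}, and the second accounts for the normal direction. Hence
\begin{equation}\label{LPsi}
L\Psi(\nabla u)=-a_{ij}\Psi_{kl}(\nabla u)\,u_{ki}u_{lj}\le-\lambda\frac{|D^2u|^2}{W}.
\end{equation}

Take a smooth $\eta$ with $0\le\eta\le1$, equal to $1$ in $Q_{R-d}$ and to $0$ on the parabolic boundary of $Q_R$, and such that $|\nabla\eta|^2+|D^2\eta|+|\eta_t|\le C/d^2$. Let $M=\max\eta|v|$. We have
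\begin{align*}
L(\eta^2v^2)&=v^2L(\eta^2)-2\eta^2a(\nabla v,\nabla v)-8\eta v\,a(\nabla\eta,\nabla v)\\
&\le v^2L(\eta^2)+8v^2a(\nabla\eta,\nabla\eta)
\le C\frac{v^2}{d^2}+C\frac{\eta v^2|b|}{d}.
\end{align*}
On the set $\{W\le\delta\}$ we have $W\le1$. There, \eqref{drift} gives
$$
L(\eta^2v^2)\le C_1\Big(\frac1{d^2}+\frac Md\Big)\frac{|D^2u|^2}{W}.
$$
Together with \eqref{LPsi}, this shows that
$$
Z=\eta^2v^2+\frac{C_1}{\lambda}\Big(\frac1{d^2}+\frac Md\Big)\Psi(\nabla u)
$$
satisfies $LZ\le0$ in $\{W\le\delta\}$.

If $\overline Q_R\cap\{W\le\delta\}$ is not empty, the maximum of $Z$ over this compact set is therefore attained where $W=\delta$, or on the parabolic boundary of $Q_R$. (Apply the usual argument to $Z-\mu t$ and let $\mu\downarrow0$.) On this set we have $\Psi\le\theta$. Let $S$ be the supremum of $|v|$ over $\overline Q_R\cap\{W\ge\delta\}$. Since $\eta^2v^2\le S^2$ where $W\geq\delta$, we conclude that
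$$
M^2\le S^2+C\theta\Big(\frac1{d^2}+\frac Md\Big).
$$
Hence $M\le S+C(\theta+\sqrt\theta)/d$.
\end{proof}

We also need a rate of convergence for the regularization. It follows from the standard doubling of variables \cite{CIL}.

\begin{lemma}\label{rate}
Let $u^\ep$ be as in Theorem \ref{ThmJS}\,{\rm(ii)}, and let $\kappa=\beta/4$. Then $|u^\ep-u^{\ep'}|\le C\ep^\kappa$ in $\overline Q_1$ whenever $0<\ep'\le\ep\le1$.
\end{lemma}

\begin{proof}
Let $U,V$ be the two solutions, in either order. For $\mu>0$, consider a maximum point $(x,y,t)$ of
$$
\Phi(x,y,t)=U(x,t)-V(y,t)-\frac{|x-y|^4}{4\ep}-\mu(t+1)
$$
in $\overline B_1\times\overline B_1\times[-1,0]$. Put $\rho=|x-y|$.

Suppose first that $x,y\in B_1$ and $t>-1$. Then $U_t(x,t)-V_t(y,t)\ge\mu$, both gradients equal $z=\rho^2(x-y)/\ep$, and
$$
D^2U(\xi,\xi)-D^2V(\zeta,\zeta)\le\frac{3\rho^2}{\ep}|\xi-\zeta|^2\qquad\text{for all }\xi,\zeta\in\R^n.
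$$
Let $S,T$ be the positive square roots of the two coefficient matrices at $z$. Taking $\xi=Se_i$, $\zeta=Te_i$ and adding over $i$, we get
$$
\mu\le3\rho^2\ep^{-1}|S-T|^2.
$$
In particular $z\neq0$. The matrices $S$ and $T$ differ only in their eigenvalue in the direction $z$, and
$$
|S-T|\le\frac{C\ep^2}{|z|^2+\ep^2}\le C\Big(\frac{\ep}{|z|}\Big)^{1/3}=\frac{C\ep^{2/3}}{\rho}.
$$
Thus $\mu\le C_2\ep^{1/3}$. We choose $\mu=2C_2\ep^{1/3}$, so that this case cannot occur.

It follows that one of the points $(x,t)$, $(y,t)$ lies on the parabolic boundary, where $U=V$. By \eqref{holder},
$$
\max\Phi\le C\rho^\beta-\frac{\rho^4}{4\ep}\le C\ep^{\beta/4}.
$$
Evaluating $\Phi$ on the diagonal gives $U-V\le\mu+C\ep^{\beta/4}\le C\ep^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
After rescaling and covering, we may assume that $u$ is a solution in $Q_2$ with $|u|\le1$. Let $u^\ep$ be its regularizations and $W^\ep=\sqrt{|\nabla u^\ep|^2+\ep^2}$. By Theorem \ref{ThmJS}\,(i) and a covering, $\|\nabla u^\ep\|_{C^\alpha(Q_{7/8})}\le C$.

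We first examine a point $(x_0,t_0)\in\overline Q_{3/4}$ at which $W^\ep\ge\delta$, for some $0<\delta\le1$. Let $r=c\delta^{1/\alpha}$, with $c$ universal and small. Then $(x_0,t_0)+Q_r\subset Q_{7/8}$, and $W^\ep\ge\delta/2$ in this cylinder. By \eqref{da}, the function $u^\ep(x_0+ry,t_0+r^2s)$ solves in $Q_1$ a linear uniformly parabolic equation whose coefficients have a universal $C^\alpha$ bound. The interior Schauder estimate gives
\begin{equation}\label{sch1}
|u^\ep_t(x_0,t_0)|\le Cr^{-2}
\end{equation}
and, for $0<\tau\le r^2/4$,
\begin{equation}\label{sch2}
\Big|u^\ep_t(x_0,t_0)-\frac{u^\ep(x_0,t_0)-u^\ep(x_0,t_0-\tau)}{\tau}\Big|\le Cr^{-2-\alpha}\tau^{\alpha/2}.
\end{equation}

Now set
$$
\ep_k=2^{-k},\qquad \tau_k=\ep_k^{\kappa/2},\qquad \delta_k=\tau_k^{\alpha^2/(8+4\alpha)},\qquad r_k=c\delta_k^{1/\alpha}.
$$
Then $\ep_{k+1}\le\delta_k\le1$, and $r_k^{2+\alpha}$ is a constant multiple of $\tau_k^{\alpha/4}$. Set also
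$$
R_k=\frac12+\frac1k,\qquad d_k=\frac{R_k-R_{k+1}}2,\qquad m_k=\max_{\overline Q_{R_k}}|u^{\ep_k}_t|.
$$
Fix a universal $k_0\ge4$ such that $\tau_k\le\min\{d_k,r_k^2/4\}$ for all $k\ge k_0$. Since $W^{\ep}\ge\ep$ everywhere, \eqref{sch1} gives $m_{k_0}\le C$.

Let $k\ge k_0$, and let $(x_0,t_0)\in\overline Q_{R_k-d_k}$ be a point where $W^{\ep_{k+1}}\ge\delta_k$. The segment $\{x_0\}\times[t_0-\tau_k,t_0]$ lies in $\overline Q_{R_k}$, because $R_k^2-(R_k-d_k)^2\ge d_k$. Hence the difference quotient of $u^{\ep_k}$ over this segment is at most $m_k$ in absolute value. By Lemma \ref{rate}, the difference quotient of $u^{\ep_{k+1}}$ differs from it by at most $C\ep_k^\kappa/\tau_k=C\tau_k$. Using \eqref{sch2}, we obtain
$$
|u^{\ep_{k+1}}_t(x_0,t_0)|\le m_k+C\tau_k^{\alpha/4}.
$$

We now apply Proposition \ref{bern} to $u^{\ep_{k+1}}$, with $R=R_k-d_k$, $d=d_k$, and $\delta=\delta_k$. Here $\theta\le(k+1)\delta_k$ and $1/d_k\le Ck^2$. Therefore
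$$
m_{k+1}\le m_k+C\tau_k^{\alpha/4}+Ck^3\delta_k^{1/2}.
$$
The last two terms decay exponentially in $k$. Adding these inequalities, we conclude that
\begin{equation}\label{unif}
|u^{\ep_k}_t|\le C\quad\text{in }Q_{1/2},\qquad\text{for all }k\ge k_0 .
\end{equation}
Since $u^{\ep_k}\to u$ uniformly, the theorem follows.
\end{proof}

\section{Proof of Theorems \ref{Thm3} and \ref{Thm2}}

By \eqref{unif}, each time slice of $u^{\ep_k}$ solves an elliptic equation with bounded right hand side. The following proposition treats such equations. Its proof is a perturbation argument in the spirit of Caffarelli \cite{Caf}.

\begin{proposition}\label{ell}
Assume \eqref{H}, and let $q$ satisfy \eqref{q}. Let $0<\ep\le1$, and let $U\in C^\infty(B_1)$ satisfy
\begin{equation}\label{U1}
|\nabla U|+|a^\ep_{ij}(\nabla U)U_{ij}|\le C_0\quad\text{in }B_1.
\end{equation}
Assume also that, whenever $B_{2r}(x)\subset B_1$,
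\begin{equation}\label{U2}
r^\alpha[\nabla U]_{C^\alpha(B_r(x))}\le C_0\Big(\sup_{B_{2r}(x)}|\nabla U|+r+\ep\Big).
\end{equation}
Then $\|D^2U\|_{L^q(B_{1/2})}\le C$, where $C$ depends only on $n,p,q,\sigma,C_\sigma$, and $C_0$.
\end{proposition}

\begin{proof}
\emph{Step 1. An estimate for $p$-harmonic functions.}
Let $h$ be $p$-harmonic in $B_1$, with $|\nabla h|\le1$. Consider balls $B^i$ of a common radius $\rho$, whose doubles $2B^i$ lie in $B_{1/2}$ and overlap at most $C(n)$ times. Let $M_i=\sup_{B^i}|\nabla h|$, and assume that $\inf_{B^i}|\nabla h|\le M_i/2$ for every $i$. We claim that
\begin{equation}\label{step1}
\sum_iM_i^q\rho^{n-q}\le C_*\rho^\omega,\qquad\omega=\alpha_0(q-2\sigma)-(q-2).
\end{equation}
Note that $\omega>0$, by \eqref{q}.

Let $g=|\nabla h|^\sigma$, and let $\mu$ be its average over $2B^i$. We first check that
\begin{equation}\label{mean}
M_i^\sigma\le C\rho^{-n}\int_{2B^i}|g-\mu|\,dx.
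\end{equation}
If $\mu\ge2M_i^\sigma$, then $\mu-g\ge M_i^\sigma$ in $B^i$, and \eqref{mean} follows. Otherwise, \eqref{c1a} with $s=\sigma$ and a covering give
$$
\rho^{\sigma\alpha_0}[g]_{C^{\sigma\alpha_0}(\frac32B^i)}\le C\mu\le CM_i^\sigma.
$$
The oscillation of $g$ in $B^i$ is at least $(1-2^{-\sigma})M_i^\sigma$. Hence $|g-\mu|\ge cM_i^\sigma$ in some ball of radius $c\rho$ contained in $2B^i$, and \eqref{mean} follows again.

By \eqref{mean}, Poincar\'e's inequality, and \eqref{H},
$$
\sum_iM_i^{2\sigma}\rho^{n-2}\le C\sum_i\int_{2B^i}|\nabla g|^2\,dx\le C.
$$
In addition, $M_i\le2\operatorname{osc}_{B^i}|\nabla h|\le C\rho^{\alpha_0}$. These two bounds give \eqref{step1}.

\smallskip
\emph{Step 2. Regular and singular cubes.}
For a dyadic cube $J$ of side $\ell$, let $B_J$ be the concentric ball of radius $\rho_J=4\sqrt n\,\ell$. Thus $J\subset\frac18\overline B_J$, and $J'\subset J$ implies $B_{J'}\subset B_J$. If $J'\subset J$ is at least three generations below $J$, then
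\begin{equation}\label{nest}
2B_{J'}\subset\tfrac12B_J\qquad\text{and}\qquad4B_{J'}\subset B_J.
\end{equation}
We start from the cubes of a fixed side that meet $B_{1/2}$. The side depends only on $n$ and is so small that $\overline B_J\subset B_1$. Only these cubes and their descendants are considered. Put
$$
M_J=\sup_{B_J}|\nabla U|,\qquad E(J)=(M_J/\rho_J)^q\,|J|.
$$

Let $N\ge1$ be a constant to be fixed in Step 3. We call $J$ {\it regular} if
$$
\inf_{B_J}|\nabla U|\ge M_J/2\qquad\text{or}\qquad M_J\le N\ep,
$$
and {\it singular} otherwise. A singular cube is {\it steep} if $M_J\ge N\rho_J$. Subcubes of regular cubes are regular. In the ball of a singular cube, $|\nabla U|$ oscillates by at least $N\ep/2$. By uniform continuity, there are only finitely many singular cubes.

We claim that every regular cube satisfies
\begin{equation}\label{regcube}
\int_J|D^2U|^q\,dx\le C_N\big(|J|+E(J)\big).
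\end{equation}
Indeed, let $\mu=M_J+\ep$ and $r=\min\{\rho_J/4,\mu\}$. In $B_J$ we have $\sqrt{|\nabla U|^2+\ep^2}\ge\mu/(N+2)$. For $x\in J$ we have $B_{2r}(x)\subset B_J$, so \eqref{U2} and \eqref{da} give
$$
r^\alpha[a^\ep(\nabla U)]_{C^\alpha(B_r(x))}\le C_N.
$$
We apply the linear $W^{2,q}$ estimate \cite[Theorem 9.11]{GT} to $U-U(x)$, and find
$$
\int_{B_{r/2}(x)}|D^2U|^q\le C_Nr^n\big(1+M_J/r\big)^q\le C_Nr^n\big(2+4M_J/\rho_J\big)^q.
$$
Covering $J$ by at most $C|J|r^{-n}$ such balls, we obtain \eqref{regcube}.

The maximal regular cubes are disjoint and cover $B_{1/2}$. Each of them is a starting cube or has a singular parent. If the parent is not steep, then $E(J)\le(2N)^q|J|$. Moreover, the values of $E$ on the children of a cube $J$ add up to at most $2^qE(J)$. Consequently,
\begin{equation}\label{reduce}
\int_{B_{1/2}}|D^2U|^q\,dx\le C_N(1+\Sigma),\qquad\text{where }\Sigma=\sum_{J\text{ steep}}E(J)<\infty.
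\end{equation}

\smallskip
\emph{Step 3. Decay below a steep cube.}
Fix $m\ge3$ with $C_*2^{-m\omega}\le1/4$. We claim that there is $N$, independent of $U$ and $\ep$, such that every steep cube $J$ satisfies
\begin{equation}\label{decay}
\sum_{J'}E(J')\le\frac12E(J).
\end{equation}
The sum runs over the singular cubes $J'\subset J$ that lie $m$ generations below $J$.

Suppose that, for each $N=j\in\mathbb N$, \eqref{decay} fails for some $U_j$, $\ep_j$, and $J_j$. Let $x_j,\rho_j,M_j$ be the corresponding center, radius, and supremum, and define
$$
h_j(y)=\frac{U_j(x_j+\rho_jy)-U_j(x_j)}{\rho_jM_j},\qquad y\in B_1.
$$
Then $|\nabla h_j|\le1$, $\tilde\ep_j:=\ep_j/M_j\le1/j$, and
$$
\big|a^{\tilde\ep_j}_{kl}(\nabla h_j)\,\partial_{kl}h_j\big|\le C_0\rho_j/M_j\le C_0/j.
$$
By \eqref{U2}, a subsequence converges in $C^1_{\rm loc}(B_1)$ to some $h$. The limit satisfies $\Delta_p^Nh=0$ in the viscosity sense, for test functions with nonzero gradient at the contact point. By \cite{JLM}, $h$ is $p$-harmonic.

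Along a further subsequence, the rescaled singular cubes $J'$ do not depend on $j$. Their balls $B^i$ have radius $\rho=2^{-m}$. By \eqref{nest} and the $C^1$ convergence, they satisfy the hypotheses of Step 1 for $h$. The quotient $\sum E(J')/E(J_j)$ converges to $\sum_iM_i^q\rho^{n-q}$, which is at most $1/4$ by \eqref{step1}. This contradiction proves the claim. From now on $m$ and $N$ are fixed.

\smallskip
\emph{Step 4. Summation.}
The cubes of the first $m$ generations contribute at most $C$ to $\Sigma$. Any other steep cube $J'$ has an ancestor $J$ lying $m$ generations above it, and $J$ is singular. By \eqref{decay}, the cubes $J'$ for which $J$ is steep contribute at most $\Sigma/2$.

Let $\mathcal R$ be the family of the remaining steep cubes. For $J'\in\mathcal R$,
\begin{equation}\label{root}
N\rho_{J'}\le M_{J'}\le M_J\le2^mN\rho_{J'}.
\end{equation}
In particular $E(J')\le C|J'|$. Also $\ep\le M_{J'}$, since $J'$ is singular. Hence \eqref{U2}, \eqref{nest}, and \eqref{root} give
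$$
\rho_{J'}^\alpha[\nabla U]_{C^\alpha(2B_{J'})}\le CM_{J'}.
$$
Around a point of $\overline B_{J'}$ where $|\nabla U|=M_{J'}$, there is thus a ball $G_{J'}\subset2B_{J'}$ of radius $c\rho_{J'}$ in which
$$
\tfrac12N\rho_{J'}\le|\nabla U|\le2^mN\rho_{J'}.
$$
So if $x\in G_{J'}$, the value $|\nabla U(x)|$ determines $\rho_{J'}$ up to a bounded factor. The balls $G_{J'}$, $J'\in\mathcal R$, therefore have bounded overlap, and
$$
\sum_{\mathcal R}E(J')\le C\sum_{\mathcal R}|G_{J'}|\le C.
$$
Altogether $\Sigma\le C+\Sigma/2$. Since $\Sigma$ is finite, \eqref{reduce} finishes the proof.
\end{proof}

It remains to verify \eqref{H} in dimension three. We do not claim the next estimate as new; see \cite[Theorem 5.1]{X} and the manuscript of Jin quoted in \cite{K}. We give a full proof, so that Theorem \ref{Thm2} does not rely on these sources. Combining a Bochner identity with the Gauss--Bonnet theorem on level sets is an idea of Stern \cite{St}. See \cite{BPP} for its use with $p$-harmonic functions.

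\begin{proposition}\label{three}
If $n=3$, then \eqref{H} holds with $\sigma=1/2$, for every $1<p<\infty$.
\end{proposition}

\begin{proof}
A $p$-harmonic function in $B_1$ is the limit, in $C^1_{\rm loc}(B_{7/8})$, of smooth solutions of $a^\ep_{ij}(\nabla h)h_{ij}=0$ with $\ep\downarrow0$; see \cite{DiB,Le} or \cite[Section 3]{Sa}. Let $h$ be such a smooth solution and $w=|\nabla h|$. Let $\eta$ be equal to $1$ in $B_{1/2}$, to $0$ outside $B_{3/4}$, and linear in $|x|$ in between. Since $|\nabla w|\le|D^2h|$, by lower semicontinuity it is enough to prove that
\begin{equation}\label{goal}
I:=\int\eta^2\frac{|D^2h|^2}{w}\,dx\le C(p)\int_{B_{3/4}}w\,dx.
\end{equation}
All integrals are taken over $\{w>0\}$. Recall that $D^2h=0$ almost everywhere in $\{w=0\}$.

In $\{w>0\}$ let $\nu=\nabla h/w$, and let $H=\operatorname{tr}A$ and $K=\det A$ be the mean and Gauss curvatures of the level sets. Then $2K=H^2-|A|^2$, and
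$$
\Delta h=h_{\nu\nu}+Hw,\qquad |D^2h|^2=w^2|A|^2+2|\nabla_Tw|^2+h_{\nu\nu}^2.
$$
The equation reads $(P-1)h_{\nu\nu}=-Hw$, where $P=2+(p-2)w^2/(w^2+\ep^2)$ lies between $2$ and $p$. Set
$$
G=|\nabla_Tw|^2+\frac{H^2w^2}{P-1}\ge0.
$$
The previous identities give
\begin{equation}\label{alg}
|D^2h|^2-(\Delta h)^2=2G-2Kw^2,\qquad |D^2h|^2\le CG-2Kw^2.
\end{equation}

Let $Y=D^2h\nabla h-\Delta h\nabla h$ and $w_\delta=\sqrt{w^2+\delta^2}$. We have $\operatorname{div}Y=|D^2h|^2-(\Delta h)^2$ and $Y\cdot D^2h\nabla h=w^2G$. Hence
$$
\operatorname{div}\frac{Y}{w_\delta}=\frac{2G-2Kw^2}{w_\delta}-\frac{w^2G}{w_\delta^3}\ge\frac{G-2Kw^2}{w_\delta}.
$$
Multiplying by $\eta^2$ and integrating by parts,
$$
\int\eta^2\,\frac{G-2Kw^2}{w_\delta}\,dx\le C\int\eta|\nabla\eta||D^2h|\,dx.
$$
Where $w\le c\ep$ we have $P\le5/2$. Since $H^2\le2|A|^2$, on that set
$$
G-2Kw^2\ge|\nabla_Tw|^2+\tfrac13w^2|A|^2\ge c|D^2h|^2.
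$$
On the rest of the support of $\eta$, the integrand is bounded uniformly in $\delta$. Letting $\delta\downarrow0$, we find that $I<\infty$ and that
\begin{equation}\label{boch}
\int\eta^2\frac Gw\,dx-2\int\eta^2Kw\,dx\le C\int\eta|\nabla\eta||D^2h|\,dx.
\end{equation}

Next we bound the curvature term from above, one level set at a time. Let $s$ be a regular value of $h$ and $\Gamma=\{h=s\}$. The surface $\Gamma$ has no closed component. Indeed, such a component would enclose a region in which $h\equiv s$ by the maximum principle, and $s$ would not be a regular value.

For almost every $r\in(1/2,3/4)$, the sphere $\partial B_r$ is transversal to $\Gamma$. Each component of $\Gamma\cap\overline B_r$ then has nonempty boundary. So the Euler characteristic of $\Gamma\cap\overline B_r$ is at most the number $\mathcal N$ of closed curves in $\Gamma\cap\partial B_r$. Let $k$ be the curvature vector of these curves in $\R^3$. By the Gauss--Bonnet theorem, and by Fenchel's inequality $2\pi\mathcal N\le\int|k|$,
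$$
\int_{\Gamma\cap B_r}K\le2\pi\mathcal N+\int_{\Gamma\cap\partial B_r}|k|\le2\int_{\Gamma\cap\partial B_r}|k|.
$$
The vector $k$ lies in the plane spanned by $\nu$ and $x/r$, and it satisfies $|k\cdot\nu|\le|A|$ and $|k\cdot x/r|=1/r\le2$. The sine of the angle between $\nu$ and $x/r$ is $|\nabla_T|x||$. Thus
$$
|k|\le\frac{|A|+2}{|\nabla_T|x||}.
$$
We integrate in $r$ against $-\partial_r\eta^2$ and use the coarea formula on $\Gamma$, which cancels the denominator. This gives
$$
\int_\Gamma\eta^2K\le4\int_\Gamma\eta|\nabla\eta|\,(|A|+2).
$$
By Sard's theorem, almost every $s$ is a regular value. Integrating in $s$ and using $w|A|\le|D^2h|$, we obtain
\begin{equation}\label{gb}
\int\eta^2Kw\,dx\le C\int\eta|\nabla\eta|\big(|D^2h|+w\big)\,dx.
\end{equation}

Inequalities \eqref{boch} and \eqref{gb} bound $\int\eta^2G/w$. Since $G\ge0$, \eqref{boch} also bounds $-\int\eta^2Kw$ from above. By \eqref{alg} and Cauchy--Schwarz, we conclude that
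$$
I\le C\int\eta|\nabla\eta|\big(|D^2h|+w\big)\,dx\le\frac I2+C\int_{B_{3/4}}w\,dx.
$$
Since $I$ is finite, \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
After rescaling and covering, we may assume that $u$ is a solution in $Q_2$ with $|u|\le1$. It then suffices to bound $u(\cdot,t_0)$ in $W^{2,q}(B_{1/8})$ for each $t_0\in(-1/16,0]$.

Let $\ep=\ep_k$ with $k\ge k_0$, and let $U=u^\ep(\cdot,t_0)$. By Theorem \ref{ThmJS}\,(i) and \eqref{unif}, $U$ satisfies \eqref{U1} in $B_{1/4}$ with a universal constant.

Now let $B_{2r}(x)\subset B_{1/4}$. The function
$$
v(y,s)=\frac{u^\ep(x+2ry,t_0+4r^2s)-u^\ep(x,t_0)}{2r}
$$
solves \eqref{reg} in $Q_1$, with the same $\ep$. By \eqref{unif},
$$
\|v\|_{L^\infty(Q_1)}\le\sup_{B_{2r}(x)}|\nabla U|+Cr.
$$
Theorem \ref{ThmJS}\,(i), applied to $v$, gives \eqref{U2}.

We may therefore apply Proposition \ref{ell} to $4U(\cdot/4)$. It shows that $u^{\ep_k}(\cdot,t_0)$ is bounded in $W^{2,q}(B_{1/8})$, uniformly in $k$ and $t_0$. Letting $k\to\infty$ completes the proof.
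\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
By Proposition \ref{three}, Theorem \ref{Thm3} applies with $\sigma=1/2$. It gives \eqref{hess} for every $q$ with $2\le q<(2-\alpha_0)/(1-\alpha_0)$, and this upper bound is larger than $2$.
\end{proof}

\end{document}
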